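# Handle-ribbon knots have Casson–Gordon derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller and Zupan proved that a knot is handle-ribbon in a homotopy 4-ball if and only if it has an R-link derivative. We show that the derivative can always be taken to be a Casson–Gordon link, that is, a cut system for a handlebody over which the monodromy of a fibered knot extends. More precisely, every handle-ribbon disk is a separating disk in a page of an open book with handlebody pages. We also show that every R-link is a sublink of a stably equivalent Casson–Gordon link, whose size is optimal up to a factor of four. Consequently, every geometrically simply connected homotopy 4-sphere is a Casson–Gordon sphere.

## 1. Introduction

Manifolds are smooth, compact and oriented, and corners are rounded without comment. Homotopy 4-balls have boundary $S^3$, and $\cong$ between them means diffeomorphism rel boundary.

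A *1-handlebody* of genus $g$ is $\natural^g(S^1\times B^3)$. A *2-handlebody* is a 1-handlebody with 2-handles attached. The word *handlebody* alone refers to dimension three. A union of disjoint properly embedded disks in a 4-manifold is *handle-ribbon* if its exterior is a 2-handlebody. A knot is *handle-ribbon in $B$* if it bounds such a disk in $B$.

A *derivative* of a knot $K$ is a $g$-component link $L$ on a genus $g$ Seifert surface $F$ such that $F-L$ is connected and the Seifert form vanishes on the span of the components of $L$. A $g$-component link $L$ is an *R-link* if its zero-surgery $S^3_0(L)$ is $\#^g(S^1\times S^2)$. Attaching 0-framed 2-handles to $S^3\times I$ along an R-link $L$ and capping with a 1-handlebody gives a homotopy ball $B_L$.

Let $Q$ be a fibered knot. Following Meier and Zupan [MeZ, §2], a derivative $L$ on its fiber is a *Casson–Gordon derivative* of $Q$ if the closed monodromy extends over the handlebody in which $L$ bounds disks. We then call $L$ a *CG link*. Every CG link is an R-link [MeZ, §2]. The manifolds $B_L$ and $B_L\cup B^4$ are called a *CG ball* and a *CG sphere*. Not every R-link is a CG link: the unknot is not, since the closed monodromies of the trefoils and the figure-eight knot preserve no slope.

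### Previous results

- Miller and Zupan [MiZ, Theorems 1.3 and 1.5] proved that $K$ is handle-ribbon in a homotopy ball if and only if it has an R-link derivative. They proved that this is also equivalent to the existence of a *singular* fibration of $S^3_0(K)$ that extends over handlebodies.
- Casson and Gordon [CG] proved that a *fibered* knot is homotopy-ribbon in a homotopy ball if and only if its closed monodromy extends over a handlebody. The ball and disk they produce need not be the given ones.
- Meier and Zupan [MeZ] proved that an R-link with *two components, one of them fibered*, is stably equivalent to a CG link. Stable equivalence allows handleslides and the addition or deletion of split unlinks. See also [MiZ, Theorem 3.3], and [O] for a recent application.

Breen and Zupan [BZ] recently obtained contact analogues of the Miller–Zupan theorem. To my knowledge, the three results above are the strongest of their kind in the smooth setting.

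### New results

Let $H$ be a handlebody, $\Delta\subset\partial H$ a disk, and $\Phi$ a diffeomorphism of $H$ fixing $\Delta$ pointwise. A *handlebody open book* on a 4-manifold $Z$ is an identification
$$Z=(H\times_\Phi S^1)\cup_{\Delta\times S^1}(\Delta\times D^2).$$
The *binding* is the disk $\Delta\times\{0\}$. The *pages* are the copies of $H$, extended radially to the binding.

Suppose $\partial Z=S^3$. Then the boundary of the binding is a fibered knot $Q$, and each page meets $S^3$ in a fiber. The boundary of any complete meridian system of a page, chosen away from the binding, is a Casson–Gordon derivative of $Q$.

**Theorem A.** *Let $B$ be a homotopy 4-ball and $K\subset S^3$ any knot. The following are equivalent.*

1. *$K$ is handle-ribbon in $B$.*
2. *$K$ has a derivative $L$ that is a CG link, with $B_L\cong B$.*
3. *$K$ bounds a separating disk, disjoint from the binding, in a page of a handlebody open book on $B$.*

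*Moreover, every handle-ribbon disk for $K$ in $B$ occurs as the disk in (3).*

Thus the R-link of Miller and Zupan can be replaced by a CG link. In place of their singular fibration there is a fibration with no singularities, of the exterior of an auxiliary disk. The knot need not be fibered, and both the ball and the disk are preserved.

We can also prescribe the Seifert surface or the R-link. The *handle number* $m(F)$ of a Seifert surface [Go] is the least $m$ such that $S^3$ cut along $F$ is built on one side of $F$ with $m$ 1-handles and $m$ 2-handles. Write $\tau(L)$ for the tunnel number of $L$. Say that a link $L^+\supset L$ *reduces to $L$* if handleslides that leave $L$ unchanged turn $L^+$ into the split union of $L$ and an unlink.

**Theorem B.**

1. *Let $F$ be a genus $g$ Seifert surface with an R-link derivative $L$. Then $F$ is a subsurface of the fiber $\Sigma$ of a fibered knot $Q$ of genus $2(g+m(F))$. Adding curves in $\Sigma-F$ extends $L$ to a Casson–Gordon derivative of $Q$ that reduces to $L$.*
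2. *Every nonempty R-link $L$ is a sublink of a CG link with $2(\tau(L)+1)$ components that reduces to $L$. Any CG link containing $L$ has at least $(\tau(L)+1)/2$ components.*

Part (2) shows that every R-link is stably equivalent to a CG link, with neither of the hypotheses of Meier and Zupan. The method also applies beyond homotopy balls.

**Theorem C.** *A connected 4-manifold $Z$ has a handlebody open book if and only if it is a 2-handlebody with $\chi(Z)=1$. A union of disjoint properly embedded disks in such a $Z$ is handle-ribbon if and only if it is properly embedded, away from the binding, in one page of some handlebody open book on $Z$.*

**Corollary D.**

1. *The CG balls are exactly the homotopy 4-balls that can be built without 3-handles. The CG spheres are exactly the geometrically simply connected homotopy 4-spheres.*
2. *The stable generalized Property R conjecture, that every R-link is stably equivalent to an unlink, is equivalent to its special case for CG links.*
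3. *A rational homology 3-sphere bounds a rational homology ball without 3-handles if and only if it has an open book with connected binding whose closed monodromy extends over a handlebody.*

These results do not settle the stable Kauffman conjecture [CD] for general slice knots.

### Method and tools

The main construction realizes the following algebra geometrically. In a presentation $\langle x_i\mid a_i=b_i\rangle$, suppose that the words $b_i$ form a free basis. Add generators $y_i$ and use the relations
$$x_i=y_i,\qquad a_iy_ix_i^{-1}=b_i.$$
The group is unchanged. Now the left sides form a basis and so do the right sides, so the two differ by an automorphism. The work lies in doing this with embedded arcs, without changing the 4-manifold or the disk.

Stabilizing a decomposition to obtain an open book goes back, in high dimensions, to Winkelnkemper [Wi]. Aitchison and Silver [AS] realized certain free group automorphisms by fibered ribbon disks.

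Besides basic 3-manifold topology and handle calculus, we use two theorems.

**(LP)** Every diffeomorphism of the boundary of a 1-handlebody extends over the 1-handlebody [LP].

**(W)** Any two Heegaard splittings of $\#^g(S^1\times S^2)$ of the same genus are related by a diffeomorphism respecting the order of the two sides ([Wa]; see [MiZ, Theorem 4.2]).

## 2. Marked decompositions

A *marked decomposition* of genus $g$ is a triple $(Y,c,\delta)$, where

- $Y$ is a 1-handlebody of genus $g$;
- $c=c_1\cup\dots\cup c_g$ is a framed link in $\partial Y$;
- $\delta\subset\partial Y$ is a disk meeting each $c_i$ transversely in exactly two interior points, of opposite signs.

Let $Z$ be $Y$ with 2-handles attached along $c$. Parametrize each 2-handle as $D^2\times D^2$ so that $\delta$ meets its attaching region in $\partial D^1\times D^2$, where $D^1\subset D^2$ is a diameter. Thicken $\delta$ into $Y$ along a collar to obtain a 3-ball. The union of this ball with the $g$ copies of $D^1\times D^2$ is a handlebody $A\subset Z$, which is orientable by the sign condition. Put
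$$F=A\cap\partial Z,\qquad D=\overline{\partial A-F}.$$
Then $F$ is a genus $g$ surface and $D$ is a properly embedded disk, both bounded by $\partial\delta$. The cocores $E$ of the 2-handles form a complete meridian system of $A$. Put $L=\partial E\subset F$.

Surgery on $L$ with the surface framing turns $\partial Z$ into $\partial Y$. If $\partial Z=S^3$, the linking matrix of $L$ must therefore vanish. So $L$ is an R-link derivative on $F$, and $Z\cong B_L$.

Conversely, let $L$ be an R-link derivative on a Seifert surface $F$. Let $Y$ be the capping 1-handlebody in $B_L$, let $c\subset\partial Y$ be the dual link, and let $\delta$ be $F$ surgered along $L$. This is a marked decomposition of $B_L$ that recovers $F$ and $L$. Call its disk $D_{F,L}$.

In any marked decomposition, $D$ is $\delta$ pushed into $Y$. Its exterior in $Y$ is a 1-handlebody of genus $g+1$. Its exterior in $Z$ is obtained by adding the 2-handles, so **$D$ is handle-ribbon**.

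The next proposition is the Miller–Zupan theorem. We repeat their argument [MiZ, §3] in order to keep track of the disk.

**Proposition 2.1.** *Let $D$ be a handle-ribbon disk for $K$ in a homotopy ball $B$. Then $(B,D)\cong(B_L,D_{F,L})$ for some Seifert surface $F$ of $K$ with an R-link derivative $L$.*

*Proof.* Let $X$ be the exterior of $D$, so that $\partial X=S^3_0(K)$. For a framed link $J\subset S^3-K$, let $M(J)$ be the result of surgery on $J$ in $\partial X$. Say that $J$ *presents* $X$ if $X$ is obtained, rel boundary, from $\partial X\times I$ by attaching 2-handles along $J$ and capping with a 1-handlebody.

Such a $J$ exists by hypothesis, and by (LP) it determines $X$ rel boundary. Since $\chi(X)=0$, we have $M(J)=\#^{|J|+1}(S^1\times S^2)$. Hence $K\cup J$ has zero linking matrix.

We may add or delete components that form a 0-framed unlink in the surgery on the other components. Indeed, this changes $M(J)$ by $S^1\times S^2$ summands. By uniqueness of prime decompositions and (LP), it amounts to adding or deleting canceling 2–3 pairs.

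Because the linking numbers vanish, $K$ has a Seifert surface disjoint from $J$. Tube it to the boundaries of tubular neighborhoods of the components of $J$. After an isotopy, $J$ lies on the resulting surface $F$ with the surface framing.

Cap off $F$ and surger it along $J$ to obtain a closed surface in $M(J)$. A component of positive genus is compressible, since $\pi_1M(J)$ is free. The boundary of a compressing disk can be moved into $F-J$. With the surface framing it is a 0-framed unknot in $M(J)$, so we may add it to $J$. This decreases the sum of the squares of the genera of the components. After finitely many steps, every component of $F-J$ is planar.

Choose $L\subset J$ maximal such that $F-L$ is connected. Each remaining curve separates $F-L$, and together they cut it into planar pieces. Hence $F-L$ is planar. The curves $J-L$ thus lie on a sphere in $M(L)$, with the surface framing, and we may delete them. Now $L$ presents $X$ and is a derivative.

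The knot $K$ bounds a disk in $S^3_0(L)$ inducing the zero framing, so $M(L)=S^3_0(L)\,\#\,(S^1\times S^2)$. Therefore $L$ is an R-link. Finally, $L$ also presents the exterior of $D_{F,L}$. The two exteriors are diffeomorphic rel boundary, and regluing the disk neighborhoods proves the claim. ∎

**Definition 2.2.** A marked decomposition $(Y^+,c\cup k,\delta^+)$ is an *enlargement* of $(Y,c,\delta)$ if the following hold.

- The 2-handles along $k$ geometrically cancel distinct 1-handles of $Y^+$, and $Y$ is the union of $Y^+$ with these 2-handles.
- After an ambient isotopy in $\partial Y$, the original $c$ and $\delta$ lie in $\partial Y^+$ away from $k$. There $c$ is the indicated framed sublink, and $\delta\subset\operatorname{int}\delta^+$.

**Lemma 2.3.** *A sequence of enlargements gives a marked decomposition of the same manifold $Z$, with*
$$F\subset\operatorname{int}F^+,\qquad E\subset E^+,\qquad L^+-L\subset F^+-F.$$
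*The disk $D$ is a separating disk in $A^+$, disjoint from $D^+$. If $\partial Z=S^3$, then $L^+$ reduces to $L$.*

*Proof.* Consider one enlargement. An ambient isotopy of $(c,\delta)$ does not change $(Z,A,E)$ up to diffeomorphism. Thicken $\delta$ by less than $\delta^+$. The inclusions are then immediate, and $D$ cuts $A$ off from $A^+$.

In $\partial Y$, the belt circles $L^+-L$ bound the punctured belt spheres of the canceled 1-handles. So they form a 0-framed unlink in $\partial Y=S^3_0(L)$. Isotope this unlink into a small ball disjoint from $c$. Each passage through $c$ is a handleslide over a component of $L$, as in [GST, Proposition 3.2] and [MiZ, Lemma 2.4]. Hence $L^+$ reduces to $L$.

All these conclusions persist under iteration. ∎

## 3. Tangles and open books

Let $V$ be a handlebody of genus $n$, let $\Delta\subset\partial V$ be a disk, and put $P=\overline{\partial V-\Delta}$.

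A *collar* is an embedding $P\times[0,1]\subset V$ with $P\times\{1\}=P$, which otherwise meets $\partial V$ exactly in the *wall* $\partial P\times[0,1]\subset\Delta$. Its second coordinate is the *height*. Collars are unique up to ambient isotopy fixing $P$.

A *tangle* is a union of disjoint properly embedded arcs with endpoints in $\operatorname{int}\Delta$. In a *free isotopy* the endpoints may move within $\operatorname{int}\Delta$. A tangle is

- *flat* if it is freely isotopic to $\alpha\times\{1/2\}$, for a system $\alpha$ of disjoint properly embedded arcs in $P$;
- *ascending* if it is freely isotopic to a tangle in a collar whose arcs can each be oriented with nondecreasing height;
- a *spine* if $V$ is a regular neighborhood of the union of $\Delta$ and the tangle.

Explicitly, $t$ is a spine if $(V,\Delta,t)$ is diffeomorphic to the following *model*. Attach $n$ 1-handles to the top of $\Delta\times[0,1]$, and extend their cores vertically down to $\Delta=\Delta\times\{0\}$.

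In the model, the arcs can be pushed to disjoint arcs of $P$, each running over its own handle. Hence every spine is freely isotopic to $\xi\times\{s\}$, for some disjoint arc system $\xi\subset P$ and any $s\in[0,1)$. In particular, subtangles of spines are flat.

**Lemma 3.1.** *Let $t$ be a spine of $(V,\Delta)$ disjoint from the part $P\times(0,1]$ of a collar. Let $w_1,\dots,w_{2r}\subset P\times(0,1]$ be disjoint properly embedded arcs, each running from the wall to $\operatorname{int}P\times\{1\}$ with nondecreasing height.*

*Form a handlebody $H$ by attaching $r$ 1-handles at the upper endpoints, paired in any way. Join the arcs in pairs through the handles, parallel to the cores. Then $t$ together with these $r$ arcs is a spine of $(H,\Delta)$.*

*Proof.* Perturb the $w_j$ so that their heights strictly increase and their initial points have distinct projections to $\partial P$. Choose $s>0$ below all of them. Slide each initial point down the wall to just below height $s$, trailing its arc just inside the wall.

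The arcs now meet $P\times[s,1]$ in a braid. By isotopy extension, some height-preserving diffeomorphism of $P\times[s,1]$, fixed on the bottom and the wall, makes this braid vertical. Let it carry the feet of the new handles along. We may then discard the product $P\times[s,1]$.

What remains is a smaller copy of $(V,\Delta)$ with spine $t$, together with $2r$ short arcs from $\Delta$ to $P$ cutting across the corner $\partial\Delta$. In the model for $t$, these short arcs can be taken to be vertical segments near $\partial\Delta\times[0,1]$. Attaching the handles at their upper ends gives the model of genus $n+r$. ∎

Identify $\partial(V\times I)$ with the double $V^0\cup V^1$ of $V$, by collapsing $\partial V\times I$. Superscripts denote copies in the two halves.

A *diagram* $(V,\Delta,a,b)$ of genus $n$ consists of two $n$-arc tangles with $\partial a_i=\partial b_i$, together with framings of the circles $c_i=a_i^0\cup b_i^1$. It defines a marked decomposition $(V\times I,c,\Delta)$. A free isotopy of $a$ extends to an ambient isotopy of the double that preserves $\Delta$ and changes $b$ by a free isotopy.

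**Lemma 3.2.** *If both tangles of a diagram are spines, then $Z$ has a handlebody open book with page $A$ and binding $D$.*

*Conversely, given a page of a handlebody open book and a complete meridian system of it missing the binding, there is a marked decomposition in which these are $A$ and $E$.*

*Proof.* Cut an open book along two opposite pages. This shows that handlebody open books are exactly the unions
$$(V\times I)\cup(V'\times I)$$
of the following form. The handlebodies $V$ and $V'$ each contain a copy of $\Delta$ in their boundary, and the two copies of $\Delta\times I$ are identified. For $j=0,1$, the end $V'\times\{j\}$ is glued to $V\times\{j\}$ by a diffeomorphism $f_j$ that is the identity on $\Delta$. The binding is $\Delta\times\{1/2\}$, and $V'\times\{1/2\}$ is a page.

Write $V'$ as a model with spine $t$. Any complete meridian system missing $\Delta$ can serve as the cocores. Gluing on $(\Delta\times[0,1])\times I$ only thickens $V\times I$ along a 3-ball in its boundary. The product of each 1-handle of $V'$ with $I$ is then a 2-handle. After undoing the thickening, its attaching circle is $f_0(t_i)^0\cup f_1(t_i)^1$. The page $V'\times\{1/2\}$ is the handlebody $A$ of this marked decomposition. This proves the converse.

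Now suppose that $a$ and $b$ are spines with $\partial a_i=\partial b_i$. Take $V'=V$, $t=a$ and $f_0=\mathrm{id}$. Since $V$ is a regular neighborhood of both $\Delta\cup a$ and $\Delta\cup b$, there is a diffeomorphism $f_1$ fixing $\Delta$ with $f_1(a_i)=b_i$ for all $i$. Precomposing $f_1$ with a full twist of the $i$th 1-handle about its core changes the $i$th framing by $\pm1$. So all framings are realized. ∎

**The bridging move.** Let $k$ be a knot in $\operatorname{int}V$. Let $y$ be a tangle arc such that $k\cap y$ is a subarc of $\operatorname{int}y$. Suppose that $y$ is parallel into $\partial V$ across a disk $\Gamma$ with $\Gamma\cap k=y\cap k$. Let $k\triangle y$ be the tangle arc obtained from $k\cup y$ by deleting the interior of the common subarc.

The double of $\Gamma$ is a disk bounded by $y^0\cup y^1$. Moving across it gives an isotopy
$$k^0\ \simeq\ (k\triangle y)^0\cup y^1,$$
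supported near the doubled disk.

## 4. Enlarging to an open book

Let $(Y,c,\delta)$ be a marked decomposition of genus $g$. A Heegaard splitting $\partial Y=V_0\cup_TV_1$ is *admissible* if

- $\delta\subset T$ and $c\cap T=c\cap\delta$;
- $a=c\cap V_0$ is flat in $(V_0,\delta)$;
- $b=c\cap V_1$ is a subtangle of a spine of $(V_1,\delta)$.

**Theorem 4.1.** *If a marked decomposition has an admissible splitting of genus $h$, then two enlargements turn it into a diagram of genus $2h$ in which both tangles are spines.*

The two enlargements are Propositions 4.2 and 4.3. Framings are carried along by all isotopies and slides. We never need their values, because Lemma 3.2 allows arbitrary framings.

**Proposition 4.2.** *Under the hypothesis of Theorem 4.1, there is an enlargement given by a diagram of genus $h$ whose first tangle is ascending and whose second tangle is a spine.*

*Proof.* Let $V$ be a boundary sum of $h$ solid tori, and put $m=h-g$. Let $e=e_1\cup\dots\cup e_m$ be the cores of $m$ of the summands, with any framings. Attach 2-handles to $V\times I$ along $e^0$. They cancel $m$ 1-handles, so the result is a 1-handlebody of genus $g$. Its boundary has the genus $h$ Heegaard splitting $V_e\cup V^1$, where $V_e$ is $V^0$ surgered along $e$.

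By (W) and (LP), we can identify this 1-handlebody with $Y$ so that $V_e=V_0$ and $V^1=V_1$. The disk $\delta$ becomes a disk $\Delta\subset\partial V$.

*Positioning the old arcs.* The cores $e$ can be pushed to a jointly nonseparating system of disjoint curves $\gamma\subset\operatorname{int}P$. So we can choose a collar in $V$ with $e=\gamma\times\{1/4\}$. The part $P\times[1/3,1]$ is also a collar in $V_e$. Since $a$ is flat, a free isotopy in $V_e$ gives
$$a=\alpha\times\{1/2\}.$$
Extend this isotopy over $\partial Y$, preserving $\Delta$ and the splitting. The tangle $b$ remains part of a spine $b\cup b'$ of $(V,\Delta)$.

This spine lies on a single level of some collar. That collar can be adjusted near $P$ to agree with ours. Raise $b'$ towards $P$. For small $\eta>0$ we obtain disjoint arcs $\zeta_1,\dots,\zeta_m\subset P$ such that
$$b\cup y\text{ is a spine},\qquad y_j=\zeta_j\times\{1-\eta\},$$
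and such that $a$ and $b$ miss $P\times[1-2\eta,1]$. Perturb $\zeta$ so that its endpoints miss $\alpha$. Shrink $\delta$ by removing from $\Delta$ the part of the wall above height $1-2\eta$.

*Positioning the new circles.* We now move $e^0$ in the complement of $c\cup\delta$. Choose a short initial segment of each $\zeta_j$ that misses $\alpha$, and let $\sigma_j$ be its second half. Since $P-\gamma$ is connected, disjoint finger moves of $\gamma$ arrange that this initial segment meets $\gamma$ exactly in $\sigma_j\subset\gamma_j$. These moves occur at height $1/4$ in $V^0$, so they miss $c$.

Next push $\sigma_j\times\{1/4\}\subset e_j$ up across the rectangle $\sigma_j\times[1/4,1-\eta]$. Then apply the bridging move to $e_j$ and $y_j$, with $\Gamma_j=\zeta_j\times[1-\eta,1]$. The disks $\Gamma_j$ are disjoint and miss $a$, $b$ and $\delta$. We obtain an enlargement given by the diagram
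$$(V,\Delta,\ a\cup a',\ b\cup y),\qquad a'_j=e_j\triangle y_j.$$

The arc $a'_j$ starts with a short horizontal segment at height $1-\eta$. It then drops to height $1/4$, goes around $\gamma_j-\sigma_j$, rises to height $1-\eta$, and follows the rest of $\zeta_j$. The vertical rectangle under its first segment, down to height $1/4$, misses all other strands. A free isotopy across this rectangle removes the drop. Hence $a\cup a'$ is ascending. ∎

**Proposition 4.3.** *Let $(V,\Delta,a,b)$ be a diagram of genus $n$ in which $a$ is ascending and $b$ is a spine. Then it has an enlargement given by a diagram of genus $2n$ in which both tangles are spines.*

*Proof.* Fix a collar. Near the wall use coordinates $(\theta,d,z)$, where $\theta\in\partial P$, the coordinate $d\in[0,3]$ measures distance from $\partial P$, and $z$ is the height. Regard the rest of $P$ as having $d>3$.

**Step 1: a normal form.** By a free isotopy, put $a$ between heights $1/3$ and $2/3$, with nondecreasing height on each arc. Arrange that it meets $\{d\le3\}$ only in its $2n$ end segments, and that these project to radial segments at distinct values of $\theta$. Let $\theta_i$ be the value at the terminal end of $a_i$.

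Choose disjoint arcs $\xi_1,\dots,\xi_n\subset P$ such that $\xi\times\{0\}$ is a spine. After relabeling them and isotoping them in $P$, we may assume that $\xi_i$ meets $\{d\le3\}$ in two radial segments, at angles $\theta_i$ and $\theta_i'$. We choose the $\theta'_i$ different from all the angles already used.

Now lower the last part of $a_i$ and swing it slightly sideways. After this free isotopy, $a_i$ consists of three pieces:

1. an arc of nondecreasing height in $P\times[1/3,2/3]$, from the wall to a point $(\theta_i,2,z_i)$;
2. the vertical segment $\rho_i$ from there down to $(\theta_i,2,1/6)$;
3. a straight horizontal segment from there to $(\theta_i+\varepsilon,0,1/6)$.

Here $\varepsilon>0$ is smaller than the gaps between the chosen angles.

The tangle $b$ has changed only by a free isotopy, so it is still a spine. Choose $0<\eta<1/6$ so that $b$ misses $P\times[1-2\eta,1]$. Let $\delta$ be $\Delta$ with the wall above height $1-2\eta$ removed.

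**Step 2: canceling pairs.** Consider the disjoint U-shaped bands
$$\beta_i=\big((\xi_i\cap\{d\ge1\})\times[0,1/6]\big)\ \cup\ \big(\{\theta_i,\theta_i'\}\times[1,2]\times[0,1]\big).$$
By Step 1, $\beta_i\cap a=\rho_i$, and this segment lies in $\partial\beta_i$.

For each $i$, attach a 1-handle to $V$ along two thin disks in $P$ with diameters $\{\theta_i\}\times[1/2,5/2]$ and $\{\theta_i'\}\times[1/2,5/2]$. Choose its product structure to match these diameters, preserving $d$. Reflecting one foot across its diameter if necessary makes the result orientable. Call the resulting genus $2n$ handlebody $H$.

The diameters sweep out a strip in the $i$th handle. The part $1\le d\le2$ of this strip closes $\beta_i$ up to an annulus in $\operatorname{int}H$. Let $k_i$ and $k_i'$ be its boundary circles, passing through the handle at $d=1$ and $d=2$ respectively. Then $k_i$ misses $a$, and $k_i'\cap a=\rho_i$.

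Attach 2-handles to $H\times I$ along the circles $k_i^0$, framed by the annuli. The belt sphere of the $j$th new 1-handle is the double of its cocore disk. The circle $k_i^0$ meets this sphere once if $i=j$, and misses it otherwise. So the new handles cancel and give back $V\times I$. The cancellation takes place near the new 1-handles and the $k_i^0$, away from $c\cup\delta$.

**Step 3: a slide.** Slide $c_i$ over $k_i^0$ by replacing $\rho_i$ with the complementary arc of $k_i'$. The annuli otherwise miss $c\cup\delta$, so this is an isotopy of $c$ in $\partial(V\times I)$ fixing $\delta$. Call the new arc $a_i^+\subset H$.

The arc $a_i^+$ consists of a segment through the $i$th handle and two arcs $u_i,v_i\subset V$. Read from the wall, these are as follows.

- The arc $u_i$ follows piece (1) of $a_i$, then rises vertically to $(\theta_i,2,1)$.
- The arc $v_i$ follows piece (3) backwards, runs along $\xi_i$ at height $1/6$, then rises vertically to $(\theta_i',2,1)$.

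Both lie in $P\times(0,1]$ and have nondecreasing height.

**Step 4: bridging.** Define an arc $y_i\subset H$ as follows. It starts at $(\theta_i,0,1-\eta)$ and runs radially to $d=1$. It follows $k_i$ up through the handle and down to $(\theta_i',1,1-\eta)$. It then returns radially to the wall.

This arc is parallel into $\partial H$ across the disk $\Gamma_i$ formed by the two rectangles
$$\{\theta_i,\theta_i'\}\times[0,1]\times[1-\eta,1]$$
and the part $1/2\le d\le1$ of the strip. The disks $\Gamma_i$ are disjoint and miss $a^+$, $b$ and $\delta$. Apply the bridging move to $k_i$ and $y_i$, and put $x_i=k_i\triangle y_i$. We obtain an enlargement given by the diagram
$$(H,\Delta,\ a^+\cup x,\ b\cup y).$$

**Step 5: both tangles are spines.** The rectangles
$$\{\theta_i,\theta_i'\}\times[0,1]\times[0,1-\eta]$$
miss $a^+$. Slide the ends of $x_i$ down across them. This free isotopy fixes $a^+$ and carries $x$ to the spine $\xi\times\{0\}$ of $V$. Apply Lemma 3.1 to this spine and the arcs $u_i,v_i$. It shows that $a^+\cup x$ is a spine of $(H,\Delta)$.

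For $b\cup y$, apply Lemma 3.1 to the spine $b$, the collar $P\times[1-2\eta,1]$, and the $2n$ arcs of $y\cap V$. ∎

This proves Theorem 4.1. It remains to supply admissible splittings.

**Lemma 4.4.**

1. *The marked decomposition determined by a genus $g$ Seifert surface $F$ and an R-link derivative has an admissible splitting of genus $g+m(F)$.*
2. *Let $Y$ be a 1-handlebody of genus $g\ge1$, and let $c\subset\partial Y$ be a framed $g$-component link of tunnel number $\tau$. Then for some disk $\delta$, the triple $(Y,c,\delta)$ is a marked decomposition with an admissible splitting of genus $\tau+1$.*

*Proof.* (1) The disk $\delta$ cuts $c_i$ into two arcs $a_i$ and $b_i$. By the sign condition, we can label them so that both ends of $a_i$ are on the negative side of $\delta$ and both ends of $b_i$ are on the positive side. Let $N_0$ and $N_1$ be the corresponding one-sided regular neighborhoods of $\delta\cup a$ and $\delta\cup b$, meeting along $\delta$.

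The closure of $\partial Y-(N_0\cup N_1)$ is diffeomorphic to $S^3$ cut along $F$. The two sides of $F$ correspond to $\overline{\partial N_0-\delta}$ and $\overline{\partial N_1-\delta}$. Decompose this manifold with $m(F)$ 1-handles and $m(F)$ 2-handles. Add the 1-handles to $N_0$, and add the 2-handles, viewed dually as 1-handles, to $N_1$.

This gives a Heegaard splitting of genus $g+m(F)$ whose surface contains $\delta$ and meets $c$ only there. Sliding the feet of the added handles next to $\partial\delta$ shows that both $a$ and $b$ extend to spines. In particular, $a$ is flat.

(2) Let $V_1$ be a regular neighborhood of $c$ together with a system of $\tau$ tunnels, and let $V_0$ be the complementary handlebody. We can write $V_1$ as a central ball with $\tau+1$ solid tori boundary-summed to it, so that the $c_i$ are cores of distinct summands.

Choose $\delta\subset\partial V_1$ on the central ball. Push a short arc of each $c_i$ straight across the central ball and just through $\delta$. The arcs remaining in $V_1$ are part of a model spine. The short arcs in $V_0$ are parallel to disjoint arcs in $\delta$, so they form a flat tangle. ∎

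## 5. Proofs of the main results

**Proof of Theorem B.** (1) Take the marked decomposition of $B_L$ determined by $(F,L)$. Apply Lemma 4.4(1), Theorem 4.1 and Lemma 3.2. We obtain a handlebody open book on $B_L$ whose page $A^+$ has genus $2(g+m(F))$. So $\Sigma=F^+$ is the fiber of a fibered knot $Q$, and $L^+$ is a Casson–Gordon derivative of $Q$. Lemma 2.3 gives the remaining assertions.

(2) Write $B_L$ as a 1-handlebody $Y$ with 2-handles attached along the dual link $c$. The links $c$ and $L$ have the same exterior, hence the same tunnel number. The argument for (1), with Lemma 4.4(2), gives the required CG link with $2(\tau(L)+1)$ components.

For the lower bound, let $L$ be contained in a CG link on a fiber $\Sigma$ of genus $n$. Since $\Sigma-L$ is connected, $\Sigma$ is a regular neighborhood of a connected graph containing $L$. Thus $\Sigma\times I$ is obtained from a tubular neighborhood of $L$ by adding $2n-1$ 1-handles. Its complement is a handlebody, because $\Sigma$ is a fiber. Hence $\tau(L)\le2n-1$. ∎

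**Proof of Theorem C.** By Lemma 3.2, a manifold with a handlebody open book has a marked decomposition. It is therefore a 2-handlebody with $\chi=1$.

Conversely, a 2-handlebody $Z$ with $\chi=1$ is a genus $g$ 1-handlebody with $g$ 2-handles attached. If $g=0$, use the open book with page $B^3$. Otherwise Lemma 4.4(2), Theorem 4.1 and Lemma 3.2 give a handlebody open book. By Lemma 2.3, the cocores of all the original 2-handles lie in one page and miss the binding.

If $\mathcal D\subset Z$ is a handle-ribbon union of disks, then $Z$ is obtained from its exterior by attaching 2-handles with cocores $\mathcal D$. Apply the previous paragraph to the resulting handle decomposition. This places $\mathcal D$ in a page.

Finally, suppose that $\mathcal D$ is properly embedded in a page and misses the binding. Extend $\mathcal D$ to a disk system that misses the binding and cuts the page into balls. Parallel copies of a suitable subsystem form a complete meridian system $E$ disjoint from $\mathcal D$.

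Take the corresponding marked decomposition $(Y,c,\delta)$ from Lemma 3.2. Then $\mathcal D$ lies in the 3-ball obtained by thickening $\delta$, with $\partial\mathcal D\subset\delta$. Its disks are parallel in that ball to disjoint or nested subdisks of $\delta$. So $\mathcal D$ is a trivial disk system in $Y$, and its exterior in $Y$ is a 1-handlebody. Its exterior in $Z$ is therefore a 2-handlebody. ∎

**Proof of Theorem A.** Let $D$ be a handle-ribbon disk for $K$ in $B$. By Proposition 2.1, we may identify $(B,D)$ with $(B_L,D_{F,L})$. Enlarge as in the proof of Theorem B(1). By Lemma 2.3, $D$ is a separating disk in the page $A^+$, disjoint from the binding. This proves (1)⇒(3) and the last assertion of the theorem.

The same construction gives a CG link $L^+\supset L$ with $B_{L^+}\cong B$, such that $L^+-L$ is disjoint from $F$. Take thin tori around the components of $L^+-L$, and push each of these components to the 0-framed longitude of its torus. Tube the tori to $F$, avoiding $L^+$.

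The result is a Seifert surface for $K$ of genus $|L^+|$, which contains $L^+$ as a jointly nonseparating system. All surface framings are zero. All linking numbers vanish, because $L^+$ is an R-link. So $L^+$ is a derivative of $K$, which proves (1)⇒(2).

For (2)⇒(1), a CG link is an R-link, and the disk $D_{F,L}\subset B_L$ is handle-ribbon by Section 2. The implication (3)⇒(1) is part of Theorem C. ∎

**Proof of Corollary D.** (1) Turning handle decompositions upside down shows that the homotopy balls without 3-handles are exactly the balls $B_L$ of R-links. Likewise, the geometrically simply connected homotopy spheres are exactly the manifolds $B_L\cup B^4$. Stably equivalent R-links give the same ball, so Theorem B(2) applies.

(2) By Theorem B(2), every stable equivalence class of R-links contains a CG link.

(3) A rational homology ball has $\chi=1$. If it has no 3-handles, Theorem C gives a handlebody open book on it, which restricts to the required open book on the boundary.

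Conversely, an extension of the closed monodromy defines a handlebody open book on a 4-manifold $Z$ with the given boundary. By Theorem C, $Z$ is a 2-handlebody with $\chi(Z)=1$. In particular $H_1(\partial Z;\mathbb Q)\to H_1(Z;\mathbb Q)$ is onto. So $b_1(Z)=0$, and then $b_2(Z)=0$. ∎
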